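# Short proofs for *n*-pairs shortest paths and all-nodes shortest cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalirrooyfard, Jin, Vassilevska Williams and Wein (FOCS 2022) reduced clique and hyperclique detection to approximate $n$-pairs shortest paths ($n$-PSP). They also gave $(2+\varepsilon,\beta)$-approximations for $n$-PSP and all-nodes shortest cycles (ANSC) in $\tilde O(m+n^{3/2+\varepsilon})$ time. We give simpler, self-contained proofs of these theorems with the same parameters. Soundness of the reduction becomes one pigeonhole argument, valid for every uniformity. The two algorithms become one, which runs breadth-first search and finds bridges in balls of a single sparse subgraph. The same idea gives a short deterministic version of their $(k+\varepsilon)$-approximation for weighted ANSC.

## 1. Results and previous work

Graphs are simple and undirected. In **$n$-PSP** we are given an $n$-vertex graph and $O(n)$ query pairs, and want the distance of each pair. In **ANSC** we want, for every vertex $v$, the length $SC(v)$ of a shortest cycle through $v$. An $(\alpha,\beta)$-approximation of $\ell$ is a number between $\ell$ and $\alpha\ell+\beta$. The notation $\tilde O$ hides polylogarithmic factors in $n$.

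The paper [DJVW] has a main lower bound and a main algorithmic result. They are Theorems 1 and 2 below. Theorem 3 is the weighted ANSC result announced in its abstract.

**Theorem 1** ([DJVW, Theorem 1.2]). *Fix integers $k-1\ge t+1\ge r\ge2$, and let $D=2r(t+1)-(2r-3)k$. From an $n$-vertex $r$-uniform hypergraph $G$ one can build, in $O(n^{t+1})$ time, an unweighted graph with $(k+1)n^t$ vertices, at most $kn^{t+1}$ edges and $n^t$ query pairs, with the following property. The minimum distance of a query pair is $k$ if $G$ has a $k$-clique, and is at least $D$ otherwise.*

**Theorem 2** ([DJVW, Theorems 1.3 and 1.6]). *For every constant $\varepsilon>0$ there are a constant $\beta$ and a randomized algorithm that, with high probability, computes $(2+\varepsilon,\beta)$-approximations for $n$-PSP and ANSC in an unweighted graph with $n$ vertices and $m$ edges in $\tilde O(m+n^{3/2+\varepsilon})$ time.*

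**Theorem 3** (randomized, for $k\ge 3$, in [DJVW, Theorem 1.4]). *For every integer $k\ge1$ and constant $\varepsilon>0$, ANSC with edge weights in $\{1,\dots,M\}$ has a deterministic $(k+\varepsilon)$-approximation running in $\tilde O(mn^{1/k}\log(2M))$ time.*

### Later work

Chechik, Hoch and Lifshitz [CHL] and Kadria and Roditty [KR] improved several trade-offs for both problems. Further improvements for $n$-PSP appear in [KRV] and [CLKR]. The latter obtains a $(k,k-1)$-approximation in $\tilde O(mn^{1/k}+n^{1+2/k})$ time, which does not imply Theorem 2 on dense graphs. The simplest earlier proofs of Theorems 1 and 2 that I know are the original ones, and I compare with those. My knowledge of [CHL] is limited to its abstract and the accounts in later papers.

Recent preprints refute the Hyperclique Hypothesis; see [F]. Theorem 1 is unconditional and is unaffected, as are its consequences under the Combinatorial Clique Hypothesis.

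### What is new

**Theorem 1.** We keep the layered graph of [DJVW], which is related to the clique-to-cycle reduction of [LVW], and replace the soundness proof. The original uses the winding of a closed walk to select one subpath for each coordinate, extracts a candidate vertex from each subpath, and studies how the subpaths intersect. It is written for graphs and then adapted to hypergraphs. We look only at the gaps between layers that the path crosses exactly once. The edges in these gaps already spell out a clique.

**Theorem 2.** The saving here is larger. The original ANSC algorithm combines three procedures, one of which is a separate multilevel algorithm for short cycles. We use two observations instead:

- In a ball of radius $R$, a vertex on *any* cycle is on one of length at most $2R+1$. So it suffices to find bridges.
- When we reroute a cycle through a spanner, its length is therefore irrelevant. It only has to stay in a ball of the right radius. So we can reroute it edge by edge, whether it is short or long.

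| Ingredient in [DJVW] | Here |
|---|---|
| Cycle-estimation Dijkstra with link-cut trees | Bridge finding |
| Two lemmas that cut long cycles into segments, and a third for fault-tolerant spanners | Lemma 7 |
| Short-cycle algorithm, using degree reduction, a sampling hierarchy and Theorem 3 | Not needed |
| Baswana–Sen spanners and the Dinitz–Krauthgamer transformation | A second call to our one sparsifier |
| Separate 2-approximations for pairs and cycles | One scan of balls for both |

We retain the two spanner constructions that [DJVW] takes from [BKMP] and [TZ], and prove both. Apart from textbook graph searches and probability bounds, no result is used without proof.

**Borrowed ideas.** Building a second spanner on the unused edges comes from [CLPR]. The dichotomy between small balls and balls hit by a sample is standard; see [ACIM]. Finding bridges or short cycles inside clusters of small radius appears in distributed computing [P, PY]. The ball growing in Section 4 goes back to [A] and is also used in [DJVW].

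## 2. Proof of Theorem 1

### Construction

Use coordinates in $\mathbb Z_k$, and define the *windows*
$$W_i=\{i,i+1,\dots,i+t\}.$$
Each coordinate lies outside exactly $s=k-t-1$ of the $k$ windows. In this notation,
$$D=3k-2rs.$$
Call a map from a set of coordinates to $V(G)$ *valid* if it sends every $r$-subset of its domain onto an edge of $G$. A valid map on all of $\mathbb Z_k$ is exactly an ordered $k$-clique.

The new graph has layers $0,\dots,k$. Layer $i$ *stores* the $t$ coordinates
$$W_i\cap W_{i+1}=\{i+1,\dots,i+t\}.$$
It has one vertex for each map from these coordinates to $V(G)$.

For $1\le i\le k$, each valid map $f:W_i\to V(G)$ gives an edge, labelled $f$, between its restrictions in layers $i-1$ and $i$. These edges form *gap $i$*. Layers $0$ and $k$ store the same coordinates, and we query every vertex of layer $0$ with its copy in layer $k$.

The size and time bounds are immediate. Every query distance is at least $k$, and the restrictions of an ordered $k$-clique form a query path of length $k$.

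### Soundness

Let $P$ be a path of length less than $3k-2rs$ joining a query pair. We find a $k$-clique.

Call gap $i$ *good* if $P$ crosses it exactly once, and let $f_i$ be the label of that edge. Every gap is crossed an odd number of times. If $g$ gaps are good, then $|P|\ge g+3(k-g)$, so $g>rs$. On the other hand, at most $rs$ windows miss one of $r$ given coordinates. Hence

$$\text{any } r \text{ coordinates lie together in the window of a good gap.}\tag{1}$$

Next, the labels of good gaps $a<b$ agree on every $j\in W_a\cap W_b$. Between these two crossings, $P$ stays in layers $a,\dots,b-1$. The rest of $P$, with its two identically labelled ends joined, stays in layers $b,\dots,k,0,\dots,a-1$. The windows containing $j$ are cyclically consecutive, so one of these two lists of layers stores $j$ throughout. No edge changes a coordinate stored at both its ends. Thus $f_a(j)=f_b(j)$.

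The good labels therefore combine into one map. By (1), this map is defined on all of $\mathbb Z_k$ and is valid. ∎

### The resulting lower bound

The Combinatorial $k$-Clique Hypothesis says that no combinatorial algorithm detects a $k$-clique in $O(n^{k-\varepsilon})$ time for a constant $\varepsilon>0$.

**Corollary** ([DJVW]). *Let $q\ge1$ be an integer and let $\varepsilon>0$. Under the Combinatorial $4q$-Clique Hypothesis, no combinatorial algorithm approximates unweighted $n$-PSP within a factor less than $1+1/q$ in time $O(m^{2-2/(q+1)}n^{1/(q+1)-\varepsilon})$.*

*Proof.* Take $r=2$, $k=4q$ and $t=2q$, so that $D/k=1+1/q$. An $N$-vertex clique instance gives $n=\Theta(N^{2q})$ and $m=O(N^{2q+1})$. The algorithm would decide it in time $O(N^{2q+1}+N^{4q-2q\varepsilon})$. ∎

The other combinatorial clique bounds of [DJVW] come from the choices $t=k-2$ and $(k,t)=(4q+2,2q+1)$.

## 3. Proof of Theorem 2

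Assume $\varepsilon\le1$ and put $\delta=\varepsilon/14$. Constants may depend on $\delta$.

### 3.1 Cycles in balls

A vertex lies on a cycle if and only if it is incident with an edge that is not a bridge. Depth-first search finds all such vertices in linear time.

**Lemma 4.** *Let $T$ be a spanning tree of a connected graph $F$. Every vertex on a cycle of $F$ lies on a fundamental cycle, that is, a cycle with exactly one edge outside $T$. If $T$ has depth at most $R$, this cycle has at most $2R+1$ edges.*

*Proof.* Let $e$ be an edge of the given cycle at the given vertex. If $e\notin T$, use the fundamental cycle of $e$. Otherwise the given cycle has a second edge between the two components of $T-e$, and the fundamental cycle of that edge contains $e$. ∎

### 3.2 One sparse subgraph

We use the Thorup–Zwick spanner, whose proof is in the appendix.

**Lemma 5** ([TZ]). *Given an unweighted graph $K$ with $n$ vertices and $m$ edges, one can find a spanning subgraph $K'$ with $O(n^{1+\delta})$ edges such that $d_{K'}\le(1+\delta)d_K+O(1)$. The time is $\tilde O((m+n)n^\delta)$ with high probability.*

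As in [DJVW], we apply it to the $(2,1)$-spanner of [BKMP].

**Lemma 6.** *There is a constant $b\ge 0$ with the following property. In time $\tilde O(m+n^{3/2+\delta})$, with high probability, one can find a set $S$ of at most $\sqrt n$ vertices and a spanning subgraph $H_1\subseteq G$ with $O(n^{1+\delta})$ edges, such that for every $u$–$w$ path $P$ in $G$:*

*(a) $d_{H_1}(u,w)\le2(1+\delta)|P|+b$;*

*(b) $d_{H_1}(u,w)\le(1+\delta)|P|+b$ if no vertex of $P$ is in $S$ or adjacent to $S$.*

*Proof.* Initially all vertices are unassigned. Go through the vertices once. If $x$ has at least $\sqrt n$ unassigned neighbours, put $x$ in $S$ and assign $c(v)=x$ for each such neighbour $v$. At the end, $|S|\le\sqrt n$ and every vertex has fewer than $\sqrt n$ unassigned neighbours. Set $c(v)=v$ for the unassigned vertices. Then $c$ takes at most $2\sqrt n$ values on each neighbourhood $N(u)$.

Let $K$ contain the edge $v\,c(v)$ for every assigned $v$. Also, for each vertex $u$ and each value $y\in c(N(u))$, let $K$ contain one edge $uv$ with $c(v)=y$. This takes linear time and gives $O(n^{3/2})$ edges.

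For every edge $uv$ of $G$ we have $d_K(u,c(v))\le2$ and $d_K(c(u),v)\le2$. So we can follow a path $v_0v_1\dots v_\ell$ by visiting
$$v_0,\ c(v_1),\ v_2,\ c(v_3),\ \dots,$$
which gives $d_K(v_0,v_\ell)\le2\ell+1$. If $v$ is neither in $S$ nor adjacent to $S$, then $c^{-1}(v)=\{v\}$, so $K$ contains every edge at $v$. Now apply Lemma 5 to $K$. ∎

Apply Lemma 6 to $G$, obtaining $S$ and $H_1$. Apply it again to $G-E(H_1)$, obtaining a subgraph $H_2$, and put
$$H=H_1\cup H_2.$$
By (a), every edge of $G$ outside $H$ has two edge-disjoint detours in $H$, one in each $H_i$, of length at most $\gamma=b+4$.

The *ball* $B(x,R)$ is the subgraph of $H$ induced by the vertices at $H$-distance at most $R$ from $x$.

**Lemma 7.** *If all vertices of a cycle $C$ of $G$ lie in $B(x,R-\gamma)$, then each of them lies on a cycle of $B=B(x,R)$.*

*Proof.* Every edge of $C$ either lies in $B$ or has both its detours in $B$. Delete any one edge $e$ of $B$. The graph $C-e$ is connected, and each of its edges survives in $B-e$ or has a detour there. So no single edge of $B$ separates two vertices of $C$. For $v\in C$, the first edge of a path in $B$ from $v$ to another vertex of $C$ is therefore not a bridge. ∎

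### 3.3 The algorithm

First attach a new leaf to each end of each query, and move the query to these leaves. This adds $O(n)$ vertices and edges and changes no cycle. It increases each query distance by exactly $2$, which we subtract at the end. So we may assume that each vertex belongs to at most one query.

Call a ball *small* if at most $\sqrt n$ edges of $H$ have an end in it. The *admissible radii* are $1,1+\delta,(1+\delta)^2,\dots$, up to the first one that is at least $n$.

> 1. Build $S$ and $H$.
> 2. Sample each edge of $H$ independently with probability $\min\{1,\lambda\ln n/\sqrt n\}$, for a large constant $\lambda$. The *hubs* are the vertices of $S$ and the ends of the sampled edges.
> 3. *Scan* each ball $B(x,R)$ of admissible radius that is small or is centred at a hub:
>    - give the estimate $d_H(u,x)+d_H(x,w)$ to every query $(u,w)$ with both ends in the ball;
>    - give the estimate $2R+1$ to every vertex on a cycle of the ball.
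> 4. For each query and each vertex, output its smallest estimate, or $\infty$ if it has none.

**Running time.** There are $O(\log n)$ admissible radii. A truncated breadth-first search tests whether a ball is small in $O(\sqrt n)$ time. A scan consists of a breadth-first search, a bridge computation and one query lookup per vertex. Thus the small balls cost $\tilde O(n^{3/2})$ in total.

With high probability there are $\tilde O(n^{1/2+\delta})$ hubs, each costing $\tilde O(n^{1+\delta})$. Including step 1, the total is $\tilde O(m+n^{3/2+2\delta})$.

### 3.4 Accuracy

No estimate is too small, by the triangle inequality and Lemma 4 applied to a breadth-first tree of the ball.

There are at most $n^2$ distinct balls. A ball that is not small contains no hub with probability at most $n^{-\lambda}$. We may therefore assume that every such ball contains a hub. Then, for $R\ge1$,

$$\text{every ball } B(z,R)\text{ lies in a scanned ball of radius at most }2(1+\delta)^2R.\tag{2}$$

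Indeed, $B(z,R)$ lies in a ball $B(z,R')$ with admissible $R'\le(1+\delta)R$. If that ball is small, it is scanned. Otherwise it contains a hub $x$ and lies in $B(x,2R')$, and we round the radius once more.

Now let $W$ be a shortest path for a query $(u,w)$, or a shortest cycle through a vertex $v$. Let $\ell$ be its length.

**Case 1: no vertex of $W$ is in $S$ or adjacent to $S$.** Let $z$ be a middle vertex of the path, or any vertex of the cycle. Every vertex of $W$ is within $\lceil\ell/2\rceil$ steps of $z$ along $W$. Put
$$R=(1+\delta)\lceil\ell/2\rceil+b+\gamma.$$
By Lemma 6(b), all vertices of $W$ lie in $B(z,R-\gamma)$. So $B(z,R)$ contains the query pair or, by Lemma 7, a cycle through $v$. By (2), we obtain an estimate of at most
$$4(1+\delta)^2R+1=2(1+\delta)^3\ell+O(1).$$

**Case 2: some vertex of $W$ equals or is adjacent to a vertex $x\in S$.** Recall that $x$ is a hub.

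If $W$ is a path, then $d_G(u,x)+d_G(x,w)\le\ell+2$. By Lemma 6(a), the largest ball around $x$ gives an estimate of at most $2(1+\delta)\ell+O(1)$.

If $W$ is a cycle, all its vertices are within $G$-distance $\ell/2+1$ of $x$. By Lemmas 6(a) and 7, $B(x,R)$ contains a cycle through $v$ for $R=(1+\delta)(\ell+2)+b+\gamma$. Rounding to an admissible radius gives an estimate of at most
$$2(1+\delta)R+1=2(1+\delta)^2\ell+O(1).$$

Since $2(1+\delta)^3\le2+14\delta=2+\varepsilon$, Theorem 2 follows. ∎

## 4. Proof of Theorem 3

Bridge finding also replaces the link-cut trees in the weighted algorithm. Measuring balls by their degrees removes the sampling and the degree reduction.

We may assume that there are no isolated vertices. We may also assume $k\le\lceil\log_2n\rceil$, since $n^{1/k}\le2$ beyond that point. For a vertex set $U$, let
$$\mu(U)=\sum_{v\in U}\bigl(\deg_G(v)+m/n\bigr).$$
Thus $\mu(V)=3m$, and every vertex has measure at least $m/n$.

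Let $L$ run through the powers of $1+\varepsilon/k$, from $1$ to the first one that is at least $nM$. For each $L$, start with a fresh copy of $G$ and repeat the following until no vertex remains. Distances $d$ refer to the current graph.

> 1. Pick a vertex $x$, and write $V_i=\{v:d(x,v)\le iL/2\}$. Run Dijkstra's algorithm until it finds the least $i\ge1$ with $\mu(V_i)\le(3n)^{1/k}\mu(V_{i-1})$.
> 2. Let $F$ be the graph on $V_i$ consisting of the edges $uv$ with $d(x,u)+\operatorname{len}(uv)+d(v,x)\le iL$. Give the estimate $kL$ to every vertex on a cycle of $F$.
> 3. Delete $V_{i-1}$.

Output each vertex's smallest estimate, or $\infty$ if it has none.

We always have $i\le k$, since otherwise $\mu(V_k)>3n\,\mu(V_0)\ge3m$. The graph $F$ contains the shortest-path tree on $V_i$, and its fundamental cycles have length at most $iL\le kL$. By Lemma 4, no estimate is too small.

Let $C$ be a cycle of length at most $L$, and consider the first iteration that deletes a vertex $y$ of $C$. At that time $C$ is intact and $d(x,y)\le(i-1)L/2$. The closed walk from $x$ to $y$, around $C$, and back to $x$ has length at most $iL$. Hence $C\subseteq F$, and all its vertices receive the estimate $kL$. The least $L\ge SC(v)$ thus gives $v$ an estimate of at most $(k+\varepsilon)SC(v)$.

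An iteration costs $\tilde O(\mu(V_i))=\tilde O(n^{1/k}\mu(V_{i-1}))$. The deleted sets are disjoint, so each value of $L$ costs $\tilde O(mn^{1/k})$. There are $O(k\log(nM))$ values of $L$. ∎

## Appendix. Proof of Lemma 5

The construction is that of Thorup and Zwick [TZ]. Write $d=d_K$ and $h=\lceil1/\delta\rceil$.

**Construction.** Let $A_0=V$ and $A_h=\emptyset$. For $0<i<h$, obtain $A_i$ by keeping each vertex of $A_{i-1}$ independently with probability $n^{-1/h}$. For $0\le i<h$ and $a\in A_i$, let
$$C_i(a)=\{y:d(a,y)<d(y,A_{i+1})\},$$
where $d(y,\emptyset)=\infty$. If $y\in C_i(a)$, the triangle inequality puts every shortest $a$–$y$ path inside $C_i(a)$. So, after one breadth-first search from each $A_i$, a pruned search from $a$ finds a shortest-path tree on $C_i(a)$ while examining only edges that touch this set. Let $K'$ be the union of these trees.

**Size and time.** For fixed $y$ and $i$, the expected number of sets $C_i(a)$ containing $y$ is at most $n^{1/h}$. For $i<h-1$, list $A_i$ by distance from $y$: only vertices before the first member of $A_{i+1}$ can count. For $i=h-1$, use $\mathbb E|A_{h-1}|=n^{1/h}$.

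The expected size is therefore $O(n^{1+1/h})$, and the expected time is $O((m+n)n^{1/h})$. Restart whenever either quantity exceeds four times its bound. By Markov's inequality, $O(\log n)$ attempts suffice with high probability.

**Stretch.** Put $R_0=1$, $L_i=4h^2R_i$ and $R_{i+1}=R_i+L_i+1$. We prove the following by induction on $i\le h$:

> If every vertex of a path $P$ is at distance at least $R_i$ from $A_i$, then the ends of $P$ are at $K'$-distance at most $(1+i/h^2)|P|+R_i$.

For $i=0$ no path qualifies. For $i=h$ every path qualifies, which gives the lemma.

Suppose $P$ satisfies the hypothesis for $i+1$. Cut it into at most $|P|/L_i+1$ pieces of length at most $L_i$. We claim that the ends of each piece $Q$ are at $K'$-distance at most $(1+i/h^2)|Q|+4R_i$.

If no vertex of $Q$ is within distance $R_i$ of $A_i$, this follows by induction. Otherwise let $x$ and $y$ be the first and last such vertices, and choose $a\in A_i$ with $d(a,x)\le R_i$. Distances to $A_i$ change by at most one along an edge. So the part of $Q$ up to $x$ either has length zero or satisfies the hypothesis for $i$. The same holds for the part from $y$ onward.

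Both $x$ and $y$ are within distance $R_i+L_i<R_{i+1}$ of $a$, so both lie in $C_i(a)$. Hence
$$d_{K'}(x,y)\le d(x,a)+d(a,y)\le|Q[x,y]|+2R_i.$$
Adding the three parts proves the claim. Summing over the pieces gives
$$(1+i/h^2)|P|+4R_i\bigl(|P|/L_i+1\bigr)\le\bigl(1+(i+1)/h^2\bigr)|P|+R_{i+1}.\qquad∎$$
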